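\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Non-uniruled abelian fibrations]{Non-uniruled abelian fibrations and translation by torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

1. \emph{Introduction.}
\smallskip

Let $S$ be the spectrum of a discrete valuation ring and $X$ a separated flat $S$-algebraic space of finite type whose generic fiber is a torsor under an abelian variety $A_t$. Suppose that some component of the geometric closed fiber of $X$ is not uniruled. The main theorem of Zong's paper (\cite{zong} 4.1) says that \emph{there is then only one such component and $A_t$ has potentially good reduction}. We give a short proof, in the same generality.
\smallskip

Zong compactifies $X$, removes its ramification over $S$ by a lemma of de Jong, smoothens it, and locates the N\'{e}ron model in the result by means of a volume form and a birational group law. We do not construct any new model of $X_t$ and look only at one valuation ring $V$ of its function field. The obstacle is that $V$ may be ramified over $S$, even wildly, so that the N\'{e}ron mapping property does not apply to it. The following observation takes the place of that property :
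\smallskip

\emph{If $A_t$ has a semi-abelian model $G$, then, after a finite extension of the base, a point of $A_t$ with values in the fraction field of $V$ differs from a $V$-point of $G$ by a torsion point.}
\smallskip

Torsion points are algebraic over the base. So, applied to the generic point of $A_t$, this says that $V$ acquires a center on the smooth scheme $G$ after a change of origin. An argument of Zariski on quadratic transforms, which Zong also uses and which we prove in \S 2, then finishes the proof (\S 3). The one substantial input is the classical theory of semi-abelian reduction (2.2), which holds for all abelian varieties and involves neither $X$ nor uniruledness.
\smallskip

The remaining sections deduce Zong's principle that non-uniruled abelian fibrations are \emph{almost non-degenerate}. In \S 4 we obtain his structure theorems over a discrete valuation ring (\cite{zong} 4.3, 4.10). One extension lemma replaces there Gabber's purity theorem, Raynaud's minimal models and Boutot's theorem on para-factoriality ; the intermediate result \cite{zong} 4.2 is bypassed. In \S 5 the same lemma gives the global theorem in characteristic zero, with a corrected hypothesis. The correction is needed : \cite{zong} 5.10 is false as stated, and so is \cite{zong} 4.9, see (5.3) and (5.4).
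\smallskip

Among related works, Broder and Campana (\cite{BC} \S 3) use a base change and Mumford's degenerations to study projective families over a complex disc which contain no rational curves. For elliptic curves, the uniqueness of a non-ruled valuation is studied in \cite{BGM}. Our extension lemma is of the same kind as Koll\'{a}r's regularity criterion for birational group actions on projective schemes \cite{kollar}, but its proof is different.
\smallskip

2. \emph{Uniruled fields, quadratic transforms and semi-abelian reduction.}
\smallskip

Let $k$ be an algebraically closed field. A finitely generated extension of $k$ is \emph{uniruled} if it has a finite extension of the form $L(u)$, with $L\supset k$ and $u$ transcendental over $L$. An irreducible component of a separated $k$-algebraic space of finite type is \emph{uniruled} if its function field is. By definition, a finite extension of a non-uniruled field is non-uniruled.
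\smallskip

Let $R$ be a discrete valuation ring with residue field $k$ and fraction field $K$, and let $F/K$ be finitely generated of transcendence degree $g$. A \emph{non-uniruled valuation ring} of $F$ will mean a discrete valuation ring with fraction field $F$ which dominates $R$ and whose residue field is finitely generated over $k$, of transcendence degree $g$, and not uniruled.
\smallskip

{\bf Lemma 2.1} (Zariski, Abhyankar \cite{abhyankar}). --- \emph{Let $Y$ be a regular integral flat $R$-scheme of finite type with function field $F$. If a non-uniruled valuation ring $V$ of $F$ dominates $\mathcal{O}_{Y,y}$, then $V=\mathcal{O}_{Y,y}$.}

\begin{proof} Put $O_0=\mathcal{O}_{Y,y}$, and let $O_{i+1}$ be the local ring at the center of $V$ on the blow-up of the closed point of $\mathrm{Spec}(O_i)$. These rings are regular and essentially of finite type over $R$.
\smallskip

Their union is $V$. Indeed, write an element of $V$ as $a/b$ with $a,b\in O_i$. If $b$ is not a unit, neither is $a$. Dividing both by a generator of $\mathfrak{m}_iO_{i+1}$ gives an expression over $O_{i+1}$ whose denominator has smaller valuation, and this cannot go on forever.
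\smallskip

So the residue field of some $O_i$ has transcendence degree $g$ over $k$. The dimension inequality
\[\dim O_i+\mathrm{tr.deg}_k(O_i/\mathfrak{m}_i)\leq 1+g\]
then gives $\dim O_i=1$. Take the least $i$ with $\dim O_i=1$. Then $O_i$ is a valuation ring, hence equals $V$. If $i>0$, its residue field is the function field of the exceptional divisor, a projective space of positive dimension over $O_{i-1}/\mathfrak{m}_{i-1}$, and so is uniruled. Therefore $i=0$.
\end{proof}

A \emph{semi-abelian scheme} is a smooth separated commutative group scheme of finite type whose fibers are extensions of abelian varieties by tori. We use the following facts (SGA 7 IX \S 3 ; \cite{BLR} 7.4/1, 7.4/3, 7.4/5).
\smallskip

{\bf Theorem 2.2.} --- \emph{Let $R$ be any discrete valuation ring, $K$ its fraction field, and $A$ an abelian variety over $K$ with N\'{e}ron model $N$.}
\smallskip

\emph{a) There is a finite separable extension $K'/K$ such that $A_{K'}$ extends to a semi-abelian scheme over the normalization of $R$ in $K'$.}
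\smallskip

\emph{b) A semi-abelian $R$-scheme $G$ with generic fiber $A$ is the identity component $N^o$. In particular $G(R)$ has finite index in $A(K)=N(R)$.}
\smallskip

\emph{c) If the closed fiber of $N^o$ is proper, then $N$ is an abelian scheme.}
\smallskip

3. \emph{Non-uniruled components over spectra of discrete valuation rings.}
\smallskip

{\bf Theorem 3.1} (\cite{zong} 4.1). --- \emph{Let $S$ be the spectrum of a discrete valuation ring, with generic point $t$ and closed point $s$, and let $k(\overline{s})$ be an algebraic closure of $k(s)$. Let $X$ be a separated faithfully flat $S$-algebraic space of finite type such that $X_t$ is a torsor under an abelian variety $A_t$. Suppose that $X_{\overline{s}}$ has a non-uniruled irreducible component. Then }:
\smallskip

\emph{a) For some finite separable extension $k(t')$ of $k(t)$, the abelian variety $A_{t'}$ extends to an abelian scheme over the normalization $S'$ of $S$ in $t'$.}
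\smallskip

\emph{b) All the other irreducible components of $X_{\overline{s}}$ are uniruled. In particular, if $X_{\overline{s}}$ has no uniruled component, it is irreducible.}
\smallskip

{\bf Proposition 3.2.} --- \emph{Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$. Let $G$ be a semi-abelian $R$-scheme whose generic fiber $A$ is an abelian variety, and let $\eta$ be the generic point of $G_k$. If $V$ is a non-uniruled valuation ring of $K(A)$, then $G_k$ is an abelian variety and $V=\mathcal{O}_{G,\eta}$.}
\smallskip

{\bf Lemma 3.3.} --- \emph{Let $V$ be a discrete valuation ring with fraction field $F$ and $G$ a semi-abelian $V$-scheme. Let $\xi\in G(F)$ and $n\geq 1$ be such that $n\xi\in G(V)$. Suppose that the points of $G(\overline{F})$ killed by $n$ are $F$-rational. Then $\xi+a\in G(V)$ for one of these points $a$.}

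\begin{proof} Multiplication by $n$ is an isogeny on each fiber of $G$, so it is flat and surjective on $G$. The inverse image $T$ of the section $n\xi$ is thus faithfully flat over $V$. Take a point $y$ of its closed fiber. By flatness $y$ lies in the closure of a point of $T_F$, and the latter has the form $\xi+a$ with $na=0$. The local ring at $y$ of this (reduced) closure is a subring of $F$ dominating $V$, hence is $V$. So $\xi+a$ extends to a $V$-point.
\end{proof}

3.4. \emph{Proof of} (3.2).
\smallskip

--- \emph{One may replace $K$ by any finite extension $K'$ }:
\smallskip

The normalization $R'$ of $R$ in $K'$ is a complete discrete valuation ring with residue field $k$. By Krull--Akizuki, $V$ is dominated by a discrete valuation ring $V'$ of $K'(A)$ with finite residue extension, so $V'$ is non-uniruled. If the proposition holds for $V'$, then $V'$ dominates both valuation rings $V$ and $\mathcal{O}_{G,\eta}$ of $K(A)$, and they are equal.
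\smallskip

--- \emph{A translate of $V$ has a center on $G$ }:
\smallskip

Let $F=K(A)$ and let $\xi\in A(F)$ be the generic point. By (2.2) \emph{b}), applied over the ring $V$, one has $n\xi\in G(V)$ for some $n\geq 1$. This relation persists when $V$ is replaced by $V'$. So we may assume that the $n$-torsion points of $A(\overline{K})$, which are also those of $A(\overline{F})$, lie in $A(K)$. By (3.3), there is $a\in A(K)$ with $\xi+a\in G(V)$. In other words, if $\tau$ is the $K$-automorphism $f\mapsto f(\xi+a)$ of $F$, the non-uniruled valuation ring $\tau^{-1}(V)$ dominates a local ring of $G$.
\smallskip

--- \emph{Conclusion }:
\smallskip

By (2.1), $\tau^{-1}(V)$ is that local ring. As it has dimension $1$ and dominates $R$, it is $\mathcal{O}_{G,\eta}$. So $G_k$ is not uniruled. But $G_k$ is a $\mathbf{G}_m^r$-torsor over an abelian variety, and such a torsor is Zariski locally trivial. Hence $r=0$, and $G$ is an abelian scheme by (2.2) \emph{b}), \emph{c}). Now $a$ extends to a section of $G$, so $\tau$ preserves $\mathcal{O}_{G,\eta}$, and $V=\mathcal{O}_{G,\eta}$.
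\hfill$\square$
\smallskip

3.5. \emph{Proof of} (3.1).
\smallskip

By (2.2) \emph{a}), choose $t'$ such that $A_{t'}$ extends to a semi-abelian $S'$-scheme $G$. Let $s'$ be any closed point of $S'$. There is a complete discrete valuation ring $R_1$ with residue field $k(\overline{s})$ dominating $\mathcal{O}_{S',s'}$ (EGA $0_{\mathrm{III}}$ 10.3.1). After a finite extension of its fraction field $K_1$, we may identify $X_{K_1}$ with $A_{K_1}$. Then $X_{R_1}$, being flat, is integral with function field $K_1(A)$, and its closed fiber $X_{\overline{s}}$ is purely of dimension $\dim A_t$.
\smallskip

Let $z$ be the generic point of a non-uniruled component of $X_{\overline{s}}$. It has codimension $1$ in $X_{R_1}$, so it has a neighborhood which is a scheme (\cite{stacks} 0ADD). By Krull--Akizuki, its local ring is dominated by a discrete valuation ring $V$ of $K_1(A)$ with residue field finite over $k(z)$. This $V$ is non-uniruled, and (3.2) applies to $G_{R_1}$.
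\smallskip

Thus $G_{s'}$ is an abelian variety for every $s'$, which gives \emph{a}) by (2.2) \emph{b}), \emph{c}). Moreover $V=\mathcal{O}_{G_{R_1},\eta}$ does not depend on $z$. As $X$ is separated, $V$ has at most one center on $X_{R_1}$, which gives \emph{b}).
\hfill$\square$
\smallskip

4. \emph{Almost non-degenerate abelian fibrations.}
\smallskip

Following \cite{zong} 3.1, a structure of \emph{almost non-degenerate abelian fibration} on an $S$-algebraic space $X$ is a groupoid $d_0,d_1:X_1\rightrightarrows X$ over $S$ for which $d_1$, with the identity section as origin, is an abelian algebraic space over $X$. It is \emph{universal} if, after every base change $T\to S$, the cokernel of $(d_0,d_1)$ among $T$-algebraic spaces is $T$. When $X$ is a torsor under an abelian scheme $A$ over an algebraic $S$-stack $E$, the groupoid $X\times_EX\rightrightarrows X$ is such a structure, and $A/E$ is called its \emph{albanese}.
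\smallskip

{\bf Theorem 4.1.} --- \emph{In the situation of $(3.1)$, suppose that $X$ is normal and that $X_{\overline{s}}$ is proper and has no uniruled component. Let $\delta$ be the length of the local ring of $X_{\overline{s}}$ at its generic point.}
\smallskip

\emph{a) If $\delta=1$, then $A_t$ extends to an abelian $S$-scheme and $X$ is a torsor under it.}
\smallskip

\emph{b) If $\delta$ is invertible on $S$ and the strict local rings of $X$ are factorial, then $X$ is a regular, universal almost non-degenerate abelian fibration, and $X_{\overline{s}}$ contains no rational curve. If $A/E$ is the albanese, the Weil restriction $\prod_{E/S}A$ is the N\'{e}ron model of $A_t$, and it has a unique action on $X$ extending that of $A_t$ on $X_t$.}
\smallskip

Part \emph{b}) contains \cite{zong} 4.10. Part \emph{a}) contains \cite{zong} 4.3, since $X$ is normal when $X_{\overline{s}}$ is reduced ; it shows that the factoriality assumed there is superfluous.
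\smallskip

{\bf Lemma 4.2.} --- \emph{Let $S$ be any integral scheme, with generic point $t$. Let $X$ be a normal integral locally noetherian algebraic space, separated of finite type over $S$ with proper fibers, such that $X_t$ is a torsor under an abelian variety $A_t$. Let $B$ be an abelian algebraic space over $X$ extending $A_t\times_tX_t$, with zero section $e$, and let $m:B\dashrightarrow X$ be the rational map given by the action.}
\smallskip

\emph{If $m$ is defined at $e(x)$ for every point $x$ of codimension $\leq 1$ in $X$, then $m$ is a morphism.}

\begin{proof} We may take $S$ affine. Let $D\subset B$ be the domain of $m$ and $\Gamma\subset B\times_SX$ the closure of its graph. As $B$ is normal, Zariski's Main Theorem shows that a point of $B$ lies in $D$ if the fiber of $\Gamma$ over it is a single point.
\smallskip

--- \emph{$D$ contains the zero section }:
\smallskip

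Let $O$ be the strict local ring of $X$ at a geometric point $x$, let $L$ be its fraction field and $P=\mathrm{Spec}(O)$. Completing $B\times_XP$ along the zero section gives a flat morphism
\[\iota:Q=\mathrm{Spec}\,O[[u]]\to B,\qquad u=(u_1,\dots,u_g).\]
Let $U\subset P$ be the inverse image of $e^{-1}(D)$, and $U_n$ the open subscheme of $\mathrm{Spec}\,O[u]/(u)^{n+1}$ with the same points as $U$. Since $P\to X$ is formally \'{e}tale, $m\iota:U_n\to X$ lifts uniquely to a morphism $U_n\to P$ extending the inclusion of $U$. Since $O$ is normal and $P-U$ has codimension $\geq 2$, these lifts are compatible homomorphisms
\[O\to H^0(U_n,\mathcal{O}_{U_n})=O[u]/(u)^{n+1}.\]
Their limit defines a morphism $\nu:Q\to P\to X$. On $\mathrm{Spec}\,L[[u]]$ it agrees with $m\iota$, as it does so modulo every power of $(u)$. Because $O[[u]]\subset L[[u]]$, it follows that $(\iota,\nu)$ maps $Q$ into $\Gamma$.
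\smallskip

We thus have a section of $\Gamma\times_BQ\to Q$. Its image is closed and contains the part lying over $D$, which is dense because $\iota$ is flat. So the section is surjective, the fiber of $\Gamma$ over $e(x)$ is a single point, and $e(x)\in D$.
\smallskip

--- \emph{$D=B$ }:
\smallskip

For every field-valued point $x$ of $X$, the map $m$ now induces a rational map $m_x$ from $B_x$ to a fiber of $X/S$, with $m_x(0)=x$. That fiber is proper, so the closure of the graph of $m_x$ maps onto $B_x$. Hence $\Gamma\to B$ is surjective. Let $(b,y)$ be a point of $\Gamma$, with $b$ above $x$. It remains to show that $y$ is determined by $b$. We show that, after a field extension, $m_x$ is defined at $b$ with value $y$.
\smallskip

Choose a discrete valuation ring $W$ and a $W$-point $(\tilde b,\tilde y)$ of $\Gamma$ which sends the generic point into $\Gamma_t$ and specializes to $(b,y)$ (EGA II 7.1.9, on an \'{e}tale chart). Let $\tilde x\in X(W)$ be the projection of $\tilde b$. The abelian $W$-schemes $\tilde x^*B$ and $\tilde y^*B$ have the same generic fiber, so we may identify them. On the inverse image of $D$ in $\tilde y^*B$, consider the morphism to $B\times_SX$ given by
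\[a\mapsto(\tilde b+a,\ m(a)),\]
the sum being taken in $\tilde x^*B$. On the generic fiber one has $(\tilde b+a)+\tilde x=a+\tilde y$, so this morphism takes its values in $\Gamma$. On the closed fiber we get $m_x(b+a)=m_y(a)$ for general $a$. The right side is defined at $a=0$, with value $y$.
\end{proof}

4.3. \emph{Proof of} (4.1) \emph{a}).
\smallskip

The N\'{e}ron model $N$ of $A_t$ and the closure of the graph of the action commute with strict henselization, so we may take $S=\mathrm{Spec}(R)$ strictly henselian. As $\delta=1$, the generic point $z$ of $X_s$ has a neighborhood $U$ which is a smooth $S$-scheme. Choose a section $o$ of $U$ and use it to identify $X_t$ with $A_t$. The inclusion $U_t\subset A_t$ extends to $h:U\to N$.
\smallskip

Let $G_{R_1}$ be the abelian scheme of (3.5). The identity extends to a homomorphism $N_{R_1}\to G_{R_1}$. By (3.2), applied to the local ring of $U_{R_1}$ at the generic point of its closed fiber, the composite
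\[U_{\overline{s}}\to N_{\overline{s}}\to G_{\overline{s}}\]
is dominant. The three terms have the same dimension. So the homomorphism on the right is finite, and $N$ is an abelian scheme by (2.2) \emph{c}). Also $h(z)$ is the generic point of $N_s$, so the birational morphism $h$ is a local isomorphism at $z$. Hence the action $N\times_SX\dashrightarrow X$ is defined at $(0,z)$. By (4.2) it is defined everywhere.
\smallskip

The orbit map $q:N\to X$, $a\mapsto a+o$, is inverse to $h$ near $h(z)$. The locus where it is not \'{e}tale is therefore a proper closed subset of $N_s$. This locus is stable under $N(R)$, whose image is dense in $N_s$, so it is empty. Being \'{e}tale, proper and birational, $q$ is an isomorphism.
\hfill$\square$
\smallskip

4.4. \emph{Proof of} (4.1) \emph{b}).
\smallskip

We reduce to \emph{a}) by the cyclic cover used in \cite{zong} 4.11--4.12.
\smallskip

Let $\pi$ be a uniformizer of $R=\mathcal{O}_{S,s}$ and $Z=(X_s)_{\mathrm{red}}$. The integer $\delta$ is the multiplicity of $Z$ in $X_s$ times the generic length of $Z_{\overline{s}}$, and the second factor is a power of the characteristic exponent of $k(s)$. So that factor is $1$, $Z$ is generically smooth and $\mathrm{div}(\pi)=\delta Z$. By factoriality $Z$ is a Cartier divisor. Locally, write $\pi=\varepsilon\zeta^\delta$, with $\zeta$ an equation of $Z$ and $\varepsilon$ a unit. The \'{e}tale covers $w^\delta=\varepsilon$ glue to a $\mu_\delta$-torsor $X'\to X$, on which $\varpi=w\zeta$ is a global function. It defines an equivariant flat morphism
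\[X'\to S'=\mathrm{Spec}\,R[\varpi]/(\varpi^\delta-\pi).\]
Its generic fiber is $X_t\times_tt'$, where $t'$ now denotes the generic point of this $S'$. Its closed fiber is $X'\times_XZ$, which is finite \'{e}tale over $Z$. So \emph{a}) applies, and $X'$ is a torsor under an abelian $S'$-scheme $A'$.
\smallskip

It follows that $X$ is regular. A morphism $\mathbf{P}^1\to X_{\overline{s}}$ factors through $Z_{\overline{s}}$ and lifts to its \'{e}tale cover $X'_{\overline{s}}$, which is an abelian variety, so it is constant. The action of $\mu_\delta$ on $A_{t'}$ extends to the N\'{e}ron model $A'$. Passing to quotients, $X$ is a torsor over $E=[S'/\mu_\delta]$ under $A=[A'/\mu_\delta]$, hence is almost non-degenerate. For $T\to S$, the cokernel of $(X\times_EX)_T\rightrightarrows X_T$ is the coarse space of $E_T$. This is $T$, because $E$ is tame with coarse space $S$, and the coarse space of a tame stack commutes with all base changes (\cite{AOV} 3.3).
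\smallskip

Finally, $N=\prod_{E/S}A$ is the fixed locus of $\mu_\delta$ in the smooth separated $S$-scheme of finite type $\prod_{S'/S}A'$ (\cite{BLR} 7.6/4, 7.6/5). It is closed and smooth since $\delta$ is invertible (\cite{edixhoven} 3.1, 3.4). For $T$ smooth over $S$, the mapping property of $A'$ gives
\[N(T)=A'(T_{S'})^{\mu_\delta}=A_t(T_{t'})^{\mu_\delta}=A_t(T_t),\]
so $N$ is the N\'{e}ron model. It acts on $X$ through the adjunction morphism $N\times_SE\to A$. The action is unique because $N\times_SX$ is flat and $X$ is separated over $S$.
\hfill$\square$
\smallskip

5. \emph{Fibrations in characteristic zero. Two counterexamples.}
\smallskip

Recall that a local ring is \emph{pure} (resp. \emph{para-factorial}) if restriction to its punctured spectrum is an equivalence on finite \'{e}tale covers (resp. invertible modules).
\smallskip

{\bf Theorem 5.1.} --- \emph{Let $S$ be an integral scheme with generic point $t$. Let $X$ be a normal integral locally noetherian algebraic space over $\mathbf{Q}$ whose strict local rings of dimension $\geq 2$ are pure and para-factorial. Let $f:X\to S$ be separated of finite type with proper fibers, and let $X_t$ be a torsor under an abelian variety $A_t$. Suppose, for each point $x$ of codimension $1$ in $X$, that $f$ is flat at $x$ and that the geometric fiber over $f(x)$ has no uniruled component.}
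\smallskip

\emph{Then the groupoid $X_t\times_tX_t\rightrightarrows X_t$ extends uniquely to a structure of almost non-degenerate abelian fibration on $X/S$.}
\smallskip

In \cite{zong} 5.10, separatedness, finite type and properness of the fiber are required only at the images of the points of codimension $1$. This is not enough (5.3).
\smallskip

5.2. \emph{Proof of} (5.1).
\smallskip

Like Zong, we use two extension theorems over a normal integral locally noetherian scheme $Y$.
\smallskip

i) A homomorphism between the generic fibers of two abelian $Y$-schemes extends uniquely over $Y$ (\cite{FC} I 2.7).
\smallskip

ii) If $Y$ has residue characteristics zero and its strict local rings of dimension $\geq 2$ are pure, an abelian scheme defined outside a closed subset of codimension $\geq 2$ extends over $Y$ (\cite{grothendieck} 4.2, 4.5).
\smallskip

Both pass to algebraic spaces by \'{e}tale descent.
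\smallskip

The strict local rings of $X$ are factorial (EGA IV 21.13.11). Let $x$ be a point of codimension $1$ with $s=f(x)\neq t$. As $\mathcal{O}_{S,s}\to\mathcal{O}_{X,x}$ is faithfully flat, $\mathcal{O}_{S,s}$ is a discrete valuation ring, and (4.1) \emph{b}) applies over it. So $A_t\times_tX_t$ extends to an abelian scheme near $x$, and the action extends to it. By i) and ii), $A_t\times_tX_t$ extends to an abelian algebraic space $d_1:B\to X$. By (4.2), the action extends to a morphism $d_0:B\to X$.
\smallskip

By i), applied over $B$, the identity of $A_t\times_tB_t$ extends to an isomorphism $\theta:d_0^*B\to d_1^*B$. Define the composite of $b$ and $b'\in B_{d_0(b)}$ to be $b+\theta(b')$, and the inverse of $b$ to be $\theta^{-1}(-b)$. The groupoid axioms are equalities between morphisms from integral spaces to $S$-separated spaces. They hold over $t$, hence everywhere. Uniqueness follows from i) and the same density argument.
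\hfill$\square$
\smallskip

{\bf Example 5.3.} --- Let $C$ be a complex elliptic curve, $S=\mathbf{A}^2_{\mathbf{C}}$ with origin $o$, and $X=(C\times S)-\{(0,o)\}$. Then $X$ is regular and none of its points of codimension $1$ lies over $o$, so the hypotheses of \cite{zong} 5.10 hold. If the groupoid extended, $X_1$ would be $C\times X$ by (5.2) i), and $d_0$ would be the addition by density. But for $c\neq 0$ the addition sends $(-c,(c,o))$ to the deleted point.
\smallskip

{\bf Example 5.4.} --- Let $X$ be as in (3.1), regular, with $X_{\overline{s}}$ connected, proper and of total multiplicity invertible on $S$. It is asserted in \cite{zong} 4.9 that $X$ maps to an $S$-stack $E$, with $E_t=t$, over which $A_t$ extends to an abelian scheme. The familiar Kummer degeneration (see for instance \cite{kollar}) contradicts this.
\smallskip

Let $J$ be a complex abelian surface and $S=\mathrm{Spec}\,\mathbf{C}[[\varpi^2]]$. Blow up the $16$ fixed points of the involution $(a,\varpi)\mapsto(-a,-\varpi)$ of $J\times\mathrm{Spec}\,\mathbf{C}[[\varpi]]$, and let $X$ be the quotient. It is regular and projective over $S$. Its closed fiber consists of the Kummer surface of $J$, which is not uniruled and has multiplicity $2$, and of $16$ planes of multiplicity $1$. Its generic fiber $A_t$ is the quadratic twist of $J$. Inertia acts on the Tate module through $-1$, so $A_t$ has bad reduction. But the origin of $A_t$ extends to a section of $X$, and pulling back along $S\to X\to E$ would give $A_t$ good reduction.
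\smallskip

\end{document}
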